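# A sharp transition between area law and volume law in the vacuum entanglement of higher derivative scalar field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher spatial derivatives can make the vacuum entanglement entropy of a free scalar field grow with the volume of a region. The evidence for this has been mostly numerical, and the change has been described both as a phase transition and as a crossover. We prove that there is a sharp transition when the derivative order $z$ grows in proportion to the size $L$ of the region. For every dimension $d\ge2$ and every convex region, all Rényi entropies follow one scaling function. We obtain its area-law and volume-law coefficients and show that a singularity separates the two regimes. The reduced-state fidelity supplies an order parameter. For a class of dispersions that includes the Lifshitz field $\omega^2=(m^2+k^2)^z$, we find its exact critical point for every convex shape, and the universal exponent $3/2$. We locate the singularity of the entropy for slabs, and solve an exponential model for discs and balls. On the cubic lattice, no violation of the area law occurs at fixed order, including $z=3$.

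## I. Introduction

The vacuum entanglement entropy of a free scalar field usually scales with the area of the entangling surface [1]. For harmonic lattices this has been proved for gapped systems and for some gapless half-space geometries [2]. A Bose surface produces a logarithmic violation [3].

Kumar and Shankaranarayanan [4] studied the dispersion $\omega^2=k^2+\epsilon Pk^4+\tau P^2k^6$ on a two-dimensional radial lattice. They reported numerical evidence for a violation of the area law, and for a transition in the fidelity near $P=0.17$. Later work on Lifshitz lattices found a change from area law to volume law as $z$ increases [5,6]. Shiba and Takayanagi [7] had found the same two regimes for exponential dispersions, using numerics and estimates for intervals and strips. Their holographic model has a phase transition, of a kind they note is regarded as a large-$N$ artifact. In the field theory, the change is still described as a crossover [6,8]. We are not aware of an earlier proof of a transition, or of an exact critical point, in these theories.

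Here we supply both. Our analysis has the following features: (i) It applies to all convex regions and all Rényi indices in every dimension $d\geq2$. (ii) It allows massless fields. (iii) It uses no numerical input.

Several mathematical ingredients are known. In one dimension, our determinants are unitary matrix integrals with a Gross–Witten–Wadia transition [9,10]. In higher dimensions, the existence of their leading asymptotics belongs to weighted pluripotential theory [11,12]. The quadratic form in our area law appears in the strong Szegő theorem for a fixed symbol [13], which does not cover our growing symbols. The main new step is the exact location of the transition, with its exponent, for an arbitrary convex region.

Sec. II defines the models and observables. Sec. III states the results, and Sec. IV discusses their origin and scope. All proofs are in the Supplementary Material.

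## II. Model and Setup

### A. Model Hamiltonian

On $\mathbb Z^d$, $d\ge2$, consider
$$H=\tfrac12\sum_x\pi_x^2+\tfrac12\sum_{x,y}\phi_xK_{xy}\phi_y ,$$
where $K$ has the even Fourier symbol $\omega(k)^2$. We write $\hat k^2=\sum_i4\sin^2(k_i/2)$. The symbol $\int dk$ is the normalized average over the Brillouin zone. For a real function $f=\sum_nf_ne^{in\cdot k}$, set
$$\|f\|=\sum_n|n||f_n|,\qquad D_yf=\sum_n|n\cdot y|\,f_ne^{in\cdot k},\qquad \operatorname{osc}f=\max f-\min f .$$

The region is $A=L\Omega\cap\mathbb Z^d$, where $\Omega$ is a compact convex set with the origin in its interior. Its support function is $h_\Omega(y)=\max_{u\in\Omega}u\cdot y$. We take $L\to\infty$ with
$$\omega(k)=b(k)\,e^{Lf(k)+o(L)},\qquad f=tV. \tag{1}$$
Here $V$ is continuous, the error is uniform in $k$, and $b=1$ (massive) or $b=|\hat k|$ (massless). The main examples are:

- **(I)** $\omega^2=\hat k^2(1+P\hat k^2)^{z-1}$ with $z/L\to t$. Then $V=\frac12\log(1+P\hat k^2)$. The Lifshitz field $\omega^2=(m^2+\hat k^2)^z$ has the same $V$, up to a constant, with $P=m^{-2}$.
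- **(II)** $\omega^2=\hat k^2+P\hat k^4+\dots+P^{z-1}\hat k^{2z}$, or $\omega^2=\hat k^2+P^{z-1}\hat k^{2z}$, with $z/L\to t$. Then $V=\frac12\log\max(1,P\hat k^2)$. At $z=3$ these are dispersions studied in [4].
- **(III)** $\omega^2=b^2e^{P\hat k^2}$ with $P/L\to t$. Then $V=\hat k^2/2$. For $b=1$ this is a model of [7].

### B. Entanglement entropy of the ground state

Let $T(w)$ be the matrix $\int dk\,w(k)e^{ik\cdot(x-y)}$, with $x,y\in A$. The reduced state is Gaussian, with $\langle\phi\phi\rangle=T(1/\omega)/2$ and $\langle\pi\pi\rangle=T(\omega)/2$. If $\nu_j^2\ge1$ are the eigenvalues of $T(\omega)T(1/\omega)$, the Rényi entropies are [14]
$$S_\alpha=\sum_j\frac1{\alpha-1}\log\Big[\Big(\frac{\nu_j+1}2\Big)^\alpha-\Big(\frac{\nu_j-1}2\Big)^\alpha\Big].$$
The von Neumann entropy ($\alpha=1$) and $S_\infty$ are the corresponding limits. For fixed $\alpha\in(0,\infty]$, each summand differs from $\log\nu_j$ by a bounded amount. Hence
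$$S_\alpha=\tfrac12\log\det T(\omega)+\tfrac12\log\det T(1/\omega)+O(L^d). \tag{2}$$

### C. Fidelity of the reduced state

Displace the momenta by a classical profile, $\pi_x\to\pi_x+u_x$. The Uhlmann fidelity between the original and displaced reduced states satisfies $-\log\mathcal F=\frac14u^TT(\omega)^{-1}u$ [15].

Add the responses to $u_x=\cos k\cdot x$ and $u_x=\sin k\cdot x$. Divide by $|A|/(4\omega(k))$, which is $|A|$ times the response per site of the full vacuum. Doing the same for displacements of $\phi$ gives two susceptibilities,
$$\chi_\pm(k)=\frac{\omega(k)^{\pm1}}{|A|}\,\langle k|T(\omega^{\pm1})^{-1}|k\rangle,\qquad |k\rangle=(e^{ik\cdot x})_{x\in A}. \tag{3}$$
Both average to one over $k$. They measure how well an observer confined to $A$ can detect a wave of momentum $k$.

## III. Results

Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants.

### A. Scaling of the entropy

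**Result 1.** *Under (1), the limit*
$$\Sigma(f)=\lim_{L\to\infty}S_\alpha/L^{d+1}$$
*exists and is independent of $\alpha\in(0,\infty]$ and of $b$. It is convex in $f$, and vanishes exactly when $f$ is constant. Moreover:*

*(a) Area law. As $\|f\|\to0$,*
$$\Sigma(f)=Q(f)+O(\|f\|^3),\qquad Q(f)=\frac14\int_{\partial\Omega}d\sigma\sum_n|n\cdot v|\,|f_n|^2, \tag{4}$$
*where $v$ is the outward unit normal.*

*(b) Volume law. For Lipschitz $V$, as $t\to\infty$,*
$$\Sigma(tV)=\tfrac t2\,|\Omega|\operatorname{osc}V+O(\log t). \tag{5}$$

*(c) Singularity. For every nonconstant real-analytic $V$, there is a smooth even $g$ such that $\Sigma(tV+sg)$ fails to be real-analytic in $(t,s)$ at some point with $t>0$ and $s=0$.*

We note three consequences.

(i) In case (I), $S\simeq z^2L^{d-1}Q(V)$ at small $t$, and $S\simeq\frac z4|A|\log(1+4dP)$ at large $t$.

(ii) In case (II), for each $t>0$, $\Sigma$ vanishes for $P\le1/(4d)$ and is positive for $P>1/(4d)$. The large-order extension of the model of [4] therefore has a singular coupling, equal to $1/8$ in two dimensions.

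(iii) Since $S_2=\sum_j\log\nu_j$, the largest $\nu_j$ is exponentially large whenever $\Sigma>0$. The entanglement gap $\log\frac{\nu_{\max}+1}{\nu_{\max}-1}$ thus closes in both regimes, and a different order parameter is needed.

### B. Order parameter and exact critical point

For $\|V\|<\infty$, associate with the dispersion a Minkowski sum of segments (a zonoid),
$$Z=\tfrac12\sum_n|V_n|\,[-n,n],\qquad h_Z(y)=\tfrac12\sum_n|V_n|\,|n\cdot y| .$$
Define
$$t_Z=\max\{t:\ \text{some translate of }tZ\text{ lies in }\Omega\}. \tag{6}$$

**Result 2.** *Let $V$ be Lipschitz and nonconstant. The limits*
$$\Gamma_{\pm tV}(k)=-\lim_{L\to\infty} L^{-1}\log\chi_\pm(k)$$
*exist for $k\neq0$ and extend to continuous nonnegative functions. Put $\Gamma(t)=\max_{k,\pm}\Gamma_{\pm tV}(k)$.*

*(a) There is a finite $t_c$ with $\Gamma(t)=0$ for $0\le t\le t_c$ and $\Gamma(t)>0$ for $t>t_c$.*

*(b) If $\|V\|<\infty$, then $t_c\ge t_Z>0$.*

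*(c) If $V_n\le0$ for all $n\ne0$ and $\sum_n|n|^3|V_n|<\infty$, then*
$$t_c=t_Z,\qquad \Gamma(t)\asymp(t-t_c)^{3/2}\quad\text{as }t\downarrow t_c. \tag{7}$$

Above $t_c$, an open set of momenta is exponentially hard to detect from inside the region. The exponent $3/2$ is familiar from one-dimensional Coulomb gases [16]. By (7), it holds in every dimension, for smooth regions and polytopes alike.

Cases (I) and (III) satisfy the hypotheses of (c).

(i) In case (I), for a cube of side $L$ in any dimension, the critical line is
$$P_c=\frac{1+t}{t^2}\simeq\frac{L(L+z)}{z^2}. \tag{8}$$

(ii) In case (III), $Z=[-\frac12,\frac12]^d$. Thus $P_c$ is, to leading order, the side of the largest axis-parallel cube inside the region. For a disc of radius $R$, $P_c\simeq\sqrt2R$.

### C. Singularity of the entropy for slabs, discs and balls

Consider a slab of $L$ layers normal to $e_1$. Let $s(t)$ be the limit of its entropy per transverse site, divided by $L^2$.

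**Result 3.** *Let $V$ be smooth and depend on $k_1$. Put $t_s=1/\max_k|D_{e_1}V|$. Then*
$$s(t)=\frac{t^2}2\sum_n|n_1||V_n|^2-\Delta(t), \tag{9}$$
*where $\Delta=0$ for $t\le t_s$ and $\Delta>0$ for $t>t_s$. If all global maxima of $|D_{e_1}V|$ are nondegenerate, then $\Delta(t)\asymp(t-t_s)^{(d+5)/2}$ as $t\downarrow t_s$.*

For a slab, the leading entropy therefore follows the area law exactly throughout one phase. Case (I) is nondegenerate, and its slab entropy becomes singular precisely on the line (8).

In case (III) we can compute the whole scaling function for bounded regions. Define
$$G(\ell,t)=\begin{cases}t^2/4,&t\le\ell,\\ t\ell-\frac12\ell^2\log(t/\ell)-\frac34\ell^2,&t\ge\ell.\end{cases}$$

**Result 4.** *In case (III), let $\Omega$ be invariant under each coordinate reflection. Let $\ell_i(y)$ be the length of its chord through $y\in e_i^\perp$ in direction $e_i$. Then*
$$\Sigma(tV)=\sum_{i=1}^d\int_{e_i^\perp}G(\ell_i(y),t)\,dy. \tag{10}$$

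Let $S_{\rm disc}$ be the resulting leading entropy of a disc of radius $R$, accurate to $o(R^3)$. For $P\ge2R$,
$$S_{\rm disc}=2\pi PR^2-\frac{16}3R^3\log\frac P{4R}-\frac{112}9R^3. \tag{11}$$
For $P\ll R$ it reduces to the area law $P^2R$. For all $P>0$,
$$\partial_P^3S_{\rm disc}=-\frac{16R^3}{3P^3}(1-u)^2(2+u),\qquad u=\sqrt{\max(0,\,1-P^2/4R^2)}. \tag{12}$$

From these formulas we infer the following.

(i) The disc entropy has a singularity of order $7/2$ when $P$ equals the diameter. For a ball the order is $(d+5)/2$, and for a cube it is $3$.

(ii) The singular points of the fidelity and the entropy coincide for a cube. They differ for a disc.

(iii) For a single chord, the volume and area coefficients in $G$ are $1$ and $1/4$. The fits in [7] gave $0.98$ and $0.26$.

### D. Fixed derivative order

The following auxiliary bound explains why we let the order grow.

**Result 5.** *Let $\omega^2\ge\hat k^2$ be a polynomial of degree $z$ in $\hat k^2$, and put $\kappa=1+\max\omega^2$. Let $\Lambda\subset A$ be connected and contain every site of $A$ within $z$ steps of the complement. For $\alpha\ge\frac12$,*
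$$S_\alpha\le\tfrac14|\Lambda|\log(4\kappa)+3\log|A|+\tfrac12\log\kappa+C_d. \tag{13}$$

For cubes and balls one can take $|\Lambda|=O(zL^{d-1})$. In cases (I) and (II) at fixed $P$, this gives $S=O(z^2L^{d-1})$, the same order as in (4).

In particular, the $z=3$ model with $\epsilon,\tau\ge0$ obeys the area-law bound on the square lattice at every $P\geq0$. The violation reported in [4] for a radial discretization does not carry over to this regularization.

## IV. Discussion and Outlook

### A. What drives the transition?

The proof of (4) attaches to each momentum the convex set
$$\Omega_f(k)=\{u:\ u\cdot y\le h_\Omega(y)+\tfrac12D_yf(k)\ \text{ for all }y\}. \tag{14}$$
It can be pictured as the room that the region offers to a mode of momentum $k$. At weak coupling only the boundary of this set moves, which produces an area law.

Under the sign condition of Result 2, $\Omega_{tV}(0)=\{u:u+tZ\subset\Omega\}$. The softest mode thus behaves as an extended object of shape $LtZ$. The fidelity transition occurs when that object no longer fits inside the region.

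### B. Scope and open questions

The transitions are sharp in the joint limit (1). For a fixed Hamiltonian of large order, they appear as functions of the size of the region. They are not bulk transitions of a fixed finite-order Hamiltonian.

For a general shape, Result 1(c) proves that the entropy has a singularity but does not locate it. Result 2(c) does not cover case (II), where $V$ has a kink. Both locations remain to be found, and nonconvex regions are not treated here.

---

# Supplementary Material

Let $\mathcal E_L$ be the span of the functions $e^{ik\cdot x}$ with $x\in L\Omega\cap\mathbb Z^d$. Convexity gives $\mathcal E_L\mathcal E_{L'}\subset\mathcal E_{L+L'}$. For $p\in\mathcal E_L$ and continuous real $f$, put
$$N_f(p)=\max_k|p(k)|^2e^{Lf(k)}.$$
Constants $c,C>0$ are independent of $L$ and may change from line to line.

## S1. Existence of the limits

**Comparison of norms.** Uniformly in $p\in\mathcal E_L$,
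$$\int dk\,|p|^2\omega^{\pm1}=e^{o(L)}N_{\pm f}(p). \tag{S1}$$

The upper bound holds because $b^{\pm1}$ is integrable for $d\ge2$.

For the lower bound, let $k^0$ attain $N_f(p)$ and put $r(k)=\prod_i\cos^2\frac{k_i-k^0_i}2$. Given $\eta>0$, uniform continuity gives an integer $M$, independent of $k^0$, with $r^{2M}\le e^{f-f(k^0)+\eta}$.

The polynomial $q=pr^{ML}$ has $O(L^d)$ frequencies, so $\max|q|^2\le CL^d\int|q|^2$. Hence a ball $|k|\le c/L$ carries at most half of $\int|q|^2$. Outside this ball, $b^{\pm1}\ge c'/L$. Therefore
$$N_f(p)=|q(k^0)|^2e^{Lf(k^0)}\le C_\eta L^{d+1}e^{\eta L}\int dk\,|p|^2e^{Lf}b^{\pm1}.$$
The same holds for $-f$, which proves (S1).

**Determinants.** We use the Chebyshev-transform argument of [12]. Order $\mathbb Z^d$ lexicographically. Let $c_L(x)$ be the infimum of $\log N_f(p)$ over $p\in\mathcal E_L$ with highest term exactly $e^{ik\cdot x}$.

Such $p$ have $\max|p|\ge1$, so $|c_L|\le L\max|f|$. Multiplying polynomials gives $c_{L+L'}(x+x')\le c_L(x)+c_{L'}(x')$. Gram–Schmidt orthogonalization and (S1) give
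$$\log\det T(\omega)=\sum_{x\in A}c_L(x)+o(L^{d+1}).$$

Fix $u$ in the interior of $\Omega$. Let $x_L$ be a lattice point nearest to $Lu$, and put $c(u)=\liminf c_L(x_L)/L$. For small $\eta$, choose $L_0$ with
$$c_{L_0}(x_{L_0})\le L_0(c(u)+\eta),\qquad |x_{L_0}/L_0-u|\le\eta^2 .$$
Set $m=\lfloor(1-\eta)L/L_0\rfloor$, $L'=L-mL_0$ and $x'=x_L-mx_{L_0}$. Then $|x'/L'-u|\le\eta+o(1)$, so $x'\in L'\Omega$. Subadditivity gives
$$c_L(x_L)\le m\,c_{L_0}(x_{L_0})+L'\max|f|.$$
Letting $L\to\infty$ and then $\eta\to0$ shows that $c_L(x_L)/L\to c(u)$. By dominated convergence and (2),
$$L^{-d-1}\log\det T(\omega)\to F(f):=\int_\Omega c(u)\,du,\qquad \Sigma(f)=\tfrac12[F(f)+F(-f)].$$

Andréief's identity reads
$$\det T(w)=\frac1{|A|!}\int\big|\det(e^{ik_a\cdot x})_{a,x}\big|^2\prod_aw(k_a)\,dk_a .$$
It shows that $F$ is convex (by Hölder's inequality), translation invariant, and Lipschitz in the uniform norm. Also $F(f+\lambda)=F(f)+\lambda|\Omega|$ for constants $\lambda$.

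**Fidelity.** For even $w$, $\langle k|T(w)^{-1}|k\rangle=\sup_p|p(k)|^2/\int|p|^2w$. By (S1),
$$\Gamma_f(k)=\lim_{L\to\infty}\frac1L\inf_{p\in\mathcal E_L}\log\frac{N_f(p)}{|p(k)|^2e^{Lf(k)}}. \tag{S2}$$
The infimum is nonnegative and subadditive in $L$, so the limit exists.

Formula (S2) is 2-Lipschitz in $f$ for the uniform norm. Multiplying polynomials shows that it is convex in $f$, and translating them shows that it is continuous in $k$. Finally $\Gamma_0=0$. Thus $\Gamma(t)$ is continuous, convex and nonnegative, and its zero set is a closed interval starting at $0$.

## S2. A bound at complex momenta

Let $f$ have an absolutely convergent Fourier series. For $y\in\mathbb R^d$, put $f^y=\sum_nf_ne^{-|n\cdot y|}e^{in\cdot k}$. For $p\in\mathcal E_L$, in both the $L^2$ and $L^\infty$ norms,
$$\big\|p(\cdot-iy)\,e^{Lf^y/2}\big\|\le e^{Lh_\Omega(y)}\,\big\|p\,e^{Lf/2}\big\|. \tag{S3}$$

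To prove this, set
$$E=\tfrac12\sum_{n\cdot y=0}f_ne^{in\cdot k}+\sum_{n\cdot y<0}f_ne^{in\cdot k},\qquad g=pe^{LE}.$$
Then $2\operatorname{Re}E(k)=f(k)$ and $2\operatorname{Re}E(k-iy)=f^y(k)$. Every frequency $x$ of $g$ satisfies $x\cdot y\le Lh_\Omega(y)$. Applying $e^{-|a|}=\int e^{isa}\frac{ds}{\pi(1+s^2)}$ term by term gives
$$e^{-Lh_\Omega(y)}g(k-iy)=\int_{\mathbb R}g(k+sy)\,e^{-isLh_\Omega(y)}\frac{ds}{\pi(1+s^2)}.$$
The triangle inequality now yields (S3).

## S3. Proof of Result 1

### Local density bound

Let $f$ be a real trigonometric polynomial, and define
$$B_f(k)=e^{Lf(k)}\sup_{p\in\mathcal E_L}\frac{|p(k)|^2}{\int|p|^2e^{Lf}} .$$
We claim that
$$B_f(k)\le CL^d,\qquad \limsup_{L\to\infty} L^{-d}B_f(k)\le|\Omega_f(k)|. \tag{S4}$$

Fix $k$ and normalize $\int|p|^2e^{Lf}=1$. Put $M=\sum|n|^2|f_n|$ and $h(y)=h_\Omega(y)+\frac12D_yf(k)$. Since $|e^w-1-w|\le|w|^2/2$ for $\operatorname{Re}w\le0$,
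$$\big|f^y(k+\xi)-f(k)-\xi\cdot\nabla f(k)+D_yf(k)\big|\le\tfrac M2(|\xi|^2+|y|^2).$$
Consider the entire function
$$q(\zeta)=p(k+\zeta)\exp\Big\{\tfrac L2\big[f(k)+\zeta\cdot\nabla f(k)-(1+\tfrac M2)\,\zeta\cdot\zeta\big]\Big\}.$$
It satisfies
$$|q(\xi-iy)|^2\le|p(k+\xi-iy)|^2\,e^{L[f^y(k+\xi)+D_yf(k)+(M+1)|y|^2-|\xi|^2]}.$$

Write $q(\xi)=\int_{\mathbb R^d}\check q(X)e^{iX\cdot\xi}dX$. Integrate the last inequality over $\xi\in\mathbb R^d$. The periodization of $e^{-L|\xi|^2}$ is at most $1+o(1)$, so (S3) and Plancherel's theorem give
$$\int|\check q(X)|^2e^{2X\cdot y}dX\le(1+o(1))\,e^{L[2h(y)+(M+1)|y|^2]}.$$
Taking $y=0$ gives $\|\check q\|_2\le1+o(1)$. For a unit vector $v$, taking $y=\delta v/(M+1)$ gives
$$\int_{X\cdot v\ge L(h(v)+\delta)}|\check q|^2\le Ce^{-L\delta^2/(M+1)}.$$

Choose a finite set of unit vectors containing all $\pm e_i$. Let $R_\delta$ be the polytope defined by $u\cdot v\le h(v)+\delta$ for these vectors. Apply Cauchy–Schwarz on $LR_\delta$ and on each shell $LR_{(j+1)\delta}\setminus LR_{j\delta}$, $j\ge1$. The shells have volume $O(j^dL^d)$, so
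$$|p(k)|e^{Lf(k)/2}=|q(0)|\le\|\check q\|_1\le(1+o(1))\big(L^d|R_\delta|\big)^{1/2}+O(e^{-cL}).$$
This gives the first bound in (S4), uniformly in $k$ and under $f\to sf$ with $0\le s\le1$. Letting $\delta\to0$ and the set of vectors become dense gives the second.

### Part (a) and positivity

Put $\mathcal Df=\frac12\int_{\partial\Omega}D_vf\,d\sigma$. Then $\int dk\,\mathcal Df=0$ and $Q(f)=\frac12\int dk\,f\,\mathcal Df$.

For any convex body $\Omega'$, Minkowski's first inequality [17] states that
$$|\Omega'|\,|\Omega|^{d-1}\le\Big(\frac1d\int_{\partial\Omega}h_{\Omega'}(v)\,d\sigma\Big)^d .$$
For small $\|f\|$ and $0\le s\le1$, it implies
$$|\Omega_{sf}(k)|\le|\Omega|\Big(1+\frac{s\,\mathcal Df(k)}{d|\Omega|}\Big)^d\le|\Omega|+s\,\mathcal Df(k)+C_\Omega\|f\|^2. \tag{S5}$$

As in Berman's work on Bergman kernels [18], an upper bound suffices because the total mass $\int B_f=|A|$ is fixed. Indeed,
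$$\log\det T(e^{Lf})=L\int_0^1ds\int dk\,fB_{sf},$$
and adding a constant to $f$ leaves $B_{sf}$ unchanged. Apply (S4), (S5) and the reverse Fatou lemma to $f-\min f\ge0$ for an upper bound on $F$. Apply them to $f-\max f\le0$ for a lower bound. Since $\operatorname{osc}f\le2\|f\|$, the two bounds give
$$F(f)=|\Omega|f_0+Q(f)+O(\|f\|^3).$$
The error constant depends only on $\Omega$. By truncating the Fourier series, the formula extends to all $f$ with small $\|f\|$. This proves (4).

A nonconstant continuous $f$ has a nonconstant Fejér mean $\tilde f$, which is an average of translates of $f$. Convexity gives $\Sigma(f)\ge\Sigma(\tilde f)\ge\Sigma(s\tilde f)/s$ for $0<s\le1$. By (4), this is positive for small $s$.

### Part (b)

The Turán–Nazarov inequality [19] states that a one-variable trigonometric polynomial with $m$ terms obeys $\max|p|\le(C/|I|)^{m-1}\max_I|p|$ for any arc $I$. Apply it in each variable to a cube of side $1/t$ centred at a maximum of $V$. For $t\ge2$ we obtain
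$$N_{tV}(p)\ge e^{L(t\max V-C\log t)}\max|p|^2. \tag{S6}$$
Thus $t\max V-C\log t\le c(u)\le t\max V$. Adding the corresponding estimate for $-V$ proves (5).

### Part (c)

The set where $V$ is maximal or minimal is closed and nowhere dense. The function $\mathcal DV$ is continuous, even and not identically zero. We can therefore choose a smooth even $g$, supported away from that set, with $\int g\,\mathcal DV\ne0$.

For large $t$ and $|s|\le1$, (S6) shows that $|p|^2e^{L(tV+sg)}<N_{tV}(p)$ on the support of $g$. Hence $N_{tV+sg}=N_{tV}$, and likewise with both signs reversed. So $\Sigma(tV+sg)$ is independent of $s$ in this range.

Suppose $\Sigma(tV+sg)$ were analytic near every $(t,0)$ with $t>0$. Then $\partial_s\Sigma|_{s=0}$ would vanish for all $t>0$. Convexity would give $\Sigma(tV+t\lambda g)\ge\Sigma(tV)$ for every real $\lambda$. Dividing by $t^2$ and letting $t\to0$ would give $Q(V+\lambda g)\ge Q(V)$ for every $\lambda$. This contradicts $\int g\,\mathcal DV\ne0$. ∎

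## S4. Proof of Result 2

By (S2) and (S6), $\Gamma(t)\ge t\operatorname{osc}V-C\log t$ for large $t$. Together with Sec. S1, this proves (a).

### A correction function

For any $c>0$, choose a smooth compactly supported $\psi$ with zero integral and $\psi(s)\ge1-cs^2$ on $\mathbb R$. For small $\varepsilon>0$, regard $\psi_\varepsilon(\theta)=\varepsilon\psi(\theta/\sqrt\varepsilon)$ as a function on $[-\pi,\pi]$, and put $\psi_0=0$. Its Fourier coefficients are bounded by $C\varepsilon^2|n|/(1+\varepsilon n^2)$. Therefore
$$\psi_\varepsilon\ge\varepsilon-c\theta^2,\qquad \sum_{n\ne0}\frac{|(\psi_\varepsilon)_n|}{|n|}\le C\varepsilon^{3/2},\qquad \sum_{n\ne0}\frac{|(\psi_\varepsilon)_n|^2}{|n|}\le C\varepsilon^3. \tag{S7}$$

### Upper bound on $\Gamma$

Let $f=\pm tV$, with $\varepsilon=1-t_Z/t\ge0$ small. Choose one $n_j$ from each pair $\pm n\ne0$ with $V_n\neq0$, and write
$$f=f_0-\sum_ja_j\cos\theta_j,\qquad \theta_j=n_j\cdot k+\varphi_j,\qquad a_j=2t|V_{n_j}|.$$
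Then $tZ=\sum_ja_j[-n_j/2,n_j/2]$.

With $c=2/\pi^2$ in (S7), the function $\rho=1-\varepsilon-\cos\theta+\psi_\varepsilon$ is nonnegative and has mean $1-\varepsilon$. Its logarithmic potential is continuous, has mean zero, and equals
$$U(\theta)=\int\frac{d\theta'}{2\pi}\rho(\theta')\log|e^{i\theta}-e^{i\theta'}|^2=-\sum_{n\ne0}\frac{\rho_n}{|n|}e^{in\theta}=\cos\theta+O(\varepsilon^{3/2}).$$

Fix $0<\lambda<1$ and $J<\infty$. Let $r_j$ be the monic polynomial with $\lfloor\lambda(1-\varepsilon)a_jL\rfloor$ zeros on the unit circle, placed at equally spaced quantiles of $\rho$. Upper semicontinuity of the logarithmic kernel (the principle of descent [20]) and continuity of $U$ give, uniformly in $\theta$,
$$L^{-1}\log|r_j(e^{i\theta})|^2\le\lambda a_jU(\theta)+o(1).$$

The frequencies of $\prod_{j\le J}r_j(e^{i\theta_j})$ lie in a translate of $\lambda Lt_ZZ$. Since $\lambda<1$, a translate of this set fits inside $L\Omega$ with a margin proportional to $L$. Multiplication by a suitable $e^{ik\cdot x}$, $x\in\mathbb Z^d$, therefore produces $p\in\mathcal E_L$.

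Put $W=\lambda\sum_{j\le J}a_jU(\theta_j)$. The function $L^{-1}\log|p|^2-W$ has mean zero and is bounded above by $o(1)$. It thus tends to zero in $L^1$, and almost everywhere along a subsequence. By (S2), $\Gamma_f\le\operatorname{osc}(W+f)$ almost everywhere, and hence everywhere by continuity. Letting $J\to\infty$ and $\lambda\to1$ gives
$$\Gamma(t)\le C(t-t_Z)^{3/2}. \tag{S8}$$
Taking $t=t_Z$ proves (b).

### Lower bound on $\Gamma$

Assume the hypotheses of (c), and let $u_0+t_ZZ\subset\Omega$. Consider the unit vectors $y$ with $h_\Omega(y)=u_0\cdot y+t_Zh_Z(y)$. Their convex hull contains the origin. Otherwise a small translation would remove all contacts, and $t_Z$ could be increased.

Choose such vectors $y_j$ and weights $\lambda_j\ge0$ with $\sum\lambda_j=1$ and $\sum\lambda_jy_j=0$. Then
$$\sum_j\lambda_j\big[h_\Omega(y_j)-th_Z(y_j)\big]=-c_0(t-t_Z),\qquad c_0=\frac1{t_Z}\sum_j\lambda_jh_\Omega(y_j)>0. \tag{S9}$$

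Take $f=tV$ with $t_Z<t\le2t_Z$, and write $\zeta=\xi-iy$. Since $f$ is even, $f^y(\xi)=\sum_nf_n\operatorname{Re}e^{in\cdot\xi-|n\cdot y|}$. Expand each exponential to second order and use $V_n\le0$. For all $\zeta$,
$$f^y(\xi)=f(0)+2th_Z(y)-\tfrac12\operatorname{Re}\sum_nf_n(n\cdot\zeta)^2+O(|\zeta|^3).$$
The quadratic term is the real part of a holomorphic function, so it can be absorbed into a multiplier. For $r>0$, define
$$\Phi(\zeta)=f(0)-\tfrac12\sum_nf_n(n\cdot\zeta)^2-\frac{C_1}r\sum_i\zeta_i^4 .$$
For $|y|\le r$ we have
$$|\zeta|^3\le C\Big(r^3+\frac1r\sum_i\xi_i^4\Big),\qquad \operatorname{Re}\zeta_i^4\ge\tfrac12\xi_i^4-17y_i^4 .$$
Hence, for a sufficiently large $C_1$ independent of $r$ and $t$,
$$\operatorname{Re}\Phi(\xi-iy)\le f^y(\xi)-2th_Z(y)+C_2r^3 .$$

Let $p\in\mathcal E_L$ with $N_f(p)=1$, and put
$$\Psi(y)=\sup_{\xi\in\mathbb R^d}\frac1L\log\big|(pe^{L\Phi/2})(\xi-iy)\big|^2 .$$
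By (S3), $\Psi(y)\le2[h_\Omega(y)-th_Z(y)]+C_2r^3$ for $|y|\le r$. Hadamard's three-lines theorem shows that $\Psi$ is convex on this ball. Using (S9),
$$\frac1L\log\big(|p(0)|^2e^{Lf(0)}\big)\le\Psi(0)\le\sum_j\lambda_j\Psi(ry_j)\le-2c_0r(t-t_Z)+C_2r^3 .$$
Choose $r^2=c_0(t-t_Z)/C_2$. Then (S2) gives $\Gamma_{tV}(0)\ge c(t-t_Z)^{3/2}$. With (S8), this proves (c). ∎

### The critical line (8)

In case (I), up to an additive constant,
$$V=-\tfrac12\sum_{j\ge1}\frac1j\Big(\frac{2P}{1+2dP}\sum_i\cos k_i\Big)^j .$$
So $V$ is analytic and $V_n<0$ for every $n\ne0$.

Define $a\in(0,1)$ by $a+1/a=2+1/P$. Then $V(k_1,0,\dots,0)=\text{const}-\sum_{n\ge1}a^n\cos(nk_1)/n$, so $2h_Z(e_1)=a/(1-a)$. The same width holds along every axis. For a unit cube, $t_c=(1-a)/a$, which is equivalent to (8).

## S5. Proofs of Results 3 and 4

### Slabs

A transverse Fourier transform decouples the slab into chains labelled by $k_\perp$. The entropy per transverse site is the average of their entropies. For $k_\perp\ne0$, the factor $b$ is bounded above and below and does not affect the limit. The bound $\nu_j^2\le e^{CL}/|\hat k_\perp|$ justifies dominated convergence.

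For one chain we use the large deviation theorem for unitary matrices [10]. For continuous $f$, it gives
$$\lim_{L\to\infty} L^{-2}\log\det T(e^{Lf})=\max_\rho\Big\{\int f\,d\rho-\sum_{n\ge1}\frac{|\rho_n|^2}n\Big\},$$
with the maximum over probability measures on the circle. Completing the square, the right side equals
$$f_0+\sum_{n\ge1}n|f_n|^2-\delta(f),\qquad \delta(f)=\min_\rho\sum_{n\ge1}\frac{|\rho_n-nf_n|^2}n .$$
Thus $\delta(f)=0$ exactly when $\rho^*=1+D_{e_1}f$ is nonnegative. Parseval's identity in $k_\perp$ gives (9), with
$$\Delta=\tfrac12\int dk_\perp\,[\delta(tV)+\delta(-tV)].$$
This vanishes exactly for $t\le t_s$.

Near a nondegenerate maximum of $|D_{e_1}V|$, let $-\varepsilon(t,k_\perp)$ be the local minimum of $\rho^*$ over $k_1$. If $\theta$ is the distance from that minimum, then locally
$$c\theta^2-\varepsilon\le\rho^*\le C\theta^2-\varepsilon .$$
For $\varepsilon>0$, adding $\psi_\varepsilon$ at each such minimum makes $\rho^*$ a probability density. By (S7), each correction contributes at most $C\varepsilon^3$ to $\delta$.

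Conversely, take a smooth nonnegative bump $\varphi$ of height one and width $c\sqrt\varepsilon$, supported where $\rho^*\le-\varepsilon/2$. Every probability measure satisfies $\int\varphi\,d(\rho-\rho^*)\ge c\varepsilon^{3/2}$, while $\sum|n||\varphi_n|^2\le C$. Cauchy–Schwarz gives $\delta\ge c\varepsilon^3$.

Measuring $k_\perp$ from the maximum, nondegeneracy gives $(t/t_s-1)-\varepsilon\asymp|k_\perp|^2$. Integrating $\max(\varepsilon,0)^3$ over $d-1$ transverse momenta yields the exponent $3+(d-1)/2$. ∎

In case (I), $D_{e_1}V=-\sum_n|n_1||V_n|\cos n\cdot k$, and $V_n\ne0$ for all $n\neq0$. Its modulus therefore has a unique, nondegenerate maximum at $k=0$. The value there is $2h_Z(e_1)$, so $t_s$ equals the cube's $t_c$.

### Reflection-symmetric regions

By Result 1 we may take $b=1$. Up to constants that cancel in (2), the weights are $\prod_ie^{\mp Lt\cos k_i}$.

Orthogonalize the one-dimensional exponentials in the order $0,1,-1,2,-2,\dots$, as in [21]. Call the resulting monic functions $\varphi_n$, with squared norms $\gamma_n$.

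If $x\in A$ and $|y_i|\le|x_i|$ for all $i$, then the lattice point $y$ lies in $A$. The products $\prod_i\varphi_{x_i}(k_i)$, $x\in A$, therefore form an orthogonal basis of $\mathcal E_L$. The change of basis is triangular with unit diagonal, so
$$\det T=\prod_{i=1}^d\prod_{x\in A}\gamma_{x_i}.$$
For fixed $i$, the product along each lattice chord in direction $e_i$ is the one-dimensional Toeplitz determinant of that length.

The Gross–Witten–Wadia formula [9] states that the logarithm of this determinant, for length $\ell L+o(L)$, is $L^2G(\ell,t)+o(L^2)$. This holds for either sign of the weight. Dominated convergence of the sum over chords gives (10). ∎

For a disc, $\ell=2\sqrt{R^2-y^2}$. Equation (11) follows from
$$\int\ell\,dy=\pi R^2,\qquad\int\ell^2dy=\tfrac{16}3R^3,\qquad\int\ell^2\log\tfrac\ell{2R}\,dy=\tfrac{16}3R^3\big(\log2-\tfrac56\big).$$
The function $G$ is twice continuously differentiable in $t$. Its third derivative is $-\ell^2/t^3$ for $\ell<t$ and zero for $\ell>t$. Integration gives (12).

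For a ball, the chords longer than $P$ fill a transverse ball of radius $uR$. The singular part of the third derivative is thus of order $u^{d-1}\asymp(2R-P)^{(d-1)/2}$, which gives the order $(d+5)/2$.

## S6. Proof of Result 5

Replace $K$ by the operator with symbol $\omega^2+\mu$, where $0<\mu\le1$. Subscripts denote restrictions to sets of sites. Write the eigenvalues of $(K^s)_A(K^{-s})_A$ as $\cosh^2\theta_j(s)$, with $\theta_j\geq0$. The regularized entropy of order $\frac12$ is $\sum_j\theta_j(\frac12)$.

**Interpolation.** The idempotent $K^{s/2}1_AK^{-s/2}$ has nonzero singular values $\cosh\theta_j(s)$. Its decomposition into $2\times2$ blocks shows that $X_s=K^{s/2}(2\cdot1_A-1)K^{-s/2}$ has singular values $e^{\pm\theta_j(s)}$ and $1$. Hence $\|\wedge^{|A|}X_s\|=e^{\sum_j\theta_j(s)}$.

For complex $s$, this norm depends only on $\operatorname{Re}s$ and equals one at $s=0$. The three-lines theorem gives an inequality of Araki type [22]:
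$$\sum_j\theta_j(\tfrac12)\le\tfrac12\sum_j\theta_j(1).$$

**Reduction to the boundary.** The matrix $K_A(K^{-1})_A-1$ has nonzero rows only in $\Lambda$. So at most $|\Lambda|$ of the $\theta_j(1)$ are nonzero, and
$$\sum_j\theta_j(1)\le|\Lambda|\log2+\tfrac12\log\det[K_A(K^{-1})_A].$$

Consider the classical Gaussian field with covariance $K^{-1}$. Its Markov property gives $\det(K^{-1})_A=\det(K^{-1})_\Lambda/\det K_{A\setminus\Lambda}$. Fischer's inequality gives $\det K_A\le\kappa^{|\Lambda|}\det K_{A\setminus\Lambda}$.

On $\Lambda$, change variables to one field value and the differences along a spanning tree. This change has determinant $\pm1$. The field value has variance at most $1/\mu$. Each difference has variance at most one, since $K\ge\hat k^2$. Hadamard's inequality gives $\det(K^{-1})_\Lambda\le1/\mu$. Altogether,
$$\sum_j\theta_j(\tfrac12)\le\tfrac14|\Lambda|\log(4\kappa)+\tfrac14\log(1/\mu).$$

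**Removing the regulator.** We have $T(\omega)\le(K^{1/2})_A$. Also
$$0\le\omega^{-1}-(\omega^2+\mu)^{-1/2}\le\mu^{1/4}|\hat k|^{-3/2},$$
and the right side is integrable for $d\ge2$. Therefore $T(1/\omega)\le(1+\eta)(K^{-1/2})_A$, with $\eta=C_d|A|\kappa^{1/2}\mu^{1/4}$.

It follows that $\nu_j\le\sqrt{1+\eta}\,\cosh\theta_j(\frac12)\le\cosh(\theta_j(\frac12)+\sqrt\eta)$. Hence $S_{1/2}\le\sum_j\theta_j(\frac12)+|A|\sqrt\eta$. Choose $\mu=|A|^{-12}\kappa^{-2}$. Since $S_\alpha\le S_{1/2}$ for $\alpha\ge\frac12$, this proves (13). ∎
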